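\documentclass[aps,pra,reprint,nofootinbib]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\BA}{\mathcal{B}}
\newcommand{\DL}{\mathcal{D}}
\newcommand{\Bd}{\mathsf{S}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\brho}{\boldsymbol{\rho}}

\begin{document}

\title{What a Pasting Determines about Its Partitions: Invariant Lattice
Terms, Pair Statistics, and the Range of the Boolean Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A family of partitions generates both a pasted event structure and a
sublattice of the partition lattice.  By Ore's correspondence the pasting
determines the meets of the partitions, while a recent example of Svozil shows
that it need not determine the join of three.  We decide the question for every
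lattice term.  The abstract pasting determines the number of blocks of a term
exactly when each join in its Whitman canonical form lies below one context.
The pasting with its inherited order does so exactly when the canonical form
can be evaluated two contexts at a time.  No further term becomes determined if
one adds the generated orthomodular poset or all pairwise joint probabilities.
Both criteria can be tested in polynomial time, and the first extends to
direct-sum decompositions.  We also find how far the Boolean closure can vary.
If one set representation of an orthomodular partition logic has a closure with
$d\geq4$ atoms, every other has a closure with at most $2^{n_d}$ atoms, where
$n_d=\binom{d-1}{\lfloor d/2\rfloor-1}$.  The bound is attained for every $d$,
and only by a Chinese lantern.  Svozil's example is the case $d=4$.
\end{abstract}

\maketitle

\section{Introduction}

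A family of partitions of a hidden-state set can be processed in two ways.  One
may pass from each partition to its Boolean algebra of events and paste these
algebras, thereby discarding the hidden states.  Or one may combine the
partitions themselves by meets and joins, which are computed on the hidden
states.  This paper determines which results of the second procedure can be
recovered from the first.

Pastings are the partition logics of urn and automaton models
\cite{wright,dvur-pul-svo}.  Operations on whole partitions belong to
Ellerman's logic \cite{ellerman-2010,ellerman-2014} and to Shannon's lattice of
information \cite{shannon}, where the meet is the G\'acs--K\"orner common part
\cite{gacs-korner}.  Terms built from these operations also occur as database
constraints \cite{cks}.  Svozil \cite{svozil-2026} recently compared pastings
with whole partitions by means of Ore's correspondence \cite{ore}.  He showed
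that the meet records the overlap of contexts and that the join records their
Boolean closure.  He also gave two realizations of one three-context pasting
whose closures have four and eight atoms.  Thus meets are invariants of the
pasting and the triple join is not.

We strengthen this comparison in two directions.  First, we classify all
lattice terms that are invariants.  The answer is stated in
Eqs.~\eqref{eq:main-abstract} and \eqref{eq:main-concrete} and summarized in
Table~\ref{tab:levels}.  Four natural amounts of pasting data give only two
classes of invariants.  For every term outside the relevant class we construct
two finite families with the same data and different values.  Second,
Eq.~\eqref{eq:main-range} replaces the numbers four and eight by a sharp bound
for all orthomodular partition logics.  For horizontal sums of binary contexts
that bound is the theorem of Katona \cite{katona-1973} and of Kleitman and
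Spencer \cite{kleitman-spencer} on qualitatively independent sets.  We know of
no earlier form of the classification or of the general bound.

The proofs use Whitman's canonical form \cite{whitman,fjn}, J\'onsson's
representation theorem \cite{jonsson}, and two theorems on free groups
\cite{howson,gitik-rips}.  Each is stated where it is needed.

\begin{table*}[t]
\caption{Pasting data and the lattice terms they determine.  Locality is
defined in Sec.~\ref{sec:classification} and refers to the canonical form.}
\label{tab:levels}
\begin{ruledtabular}
\begin{tabular}{lllll}
Level & Data retained & Invariant terms & Determined & Not determined\\
\hline
(A) & Common events of contexts & Context-local
 & $(x_1\wedge x_2)\vee(x_1\wedge x_3)$ & $x_1\vee x_2$\\
(C) & Inclusions between events & Pair-local
 & $x_1\vee x_2$ & $x_1\vee x_2\vee x_3$\\
(L) & Generated orthomodular poset & Pair-local
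 & $x_1\wedge(x_2\vee(x_1\wedge x_3))$ & $x_1\wedge(x_2\vee x_3)$\\
(P) & Pairwise joint probabilities & Pair-local
 & $(x_1\wedge x_2)\vee(x_1\wedge x_3)\vee(x_2\wedge x_3)$
 & $(x_1\vee x_2)\wedge(x_1\vee x_3)$
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Pasting data and lattice terms}

\subsection{Four levels of pasting data}

Fix $m\geq2$.  A \emph{family} is a tuple $\bpi=(\pi_1,\ldots,\pi_m)$ of
partitions of a nonempty set $U$, which is finite unless stated otherwise.
Write $|\pi|$ for the number of blocks of $\pi$, and $u\sim_\pi v$ if $u$ and
$v$ share a block.  We use Ellerman's order $\preceq$, with the one-block
partition $0$ at the bottom and the discrete partition $1$ at the top.  Hence
$\sim_{\pi\vee\sigma}$ is the intersection of $\sim_\pi$ and $\sim_\sigma$, and
$\sim_{\pi\wedge\sigma}$ is the equivalence relation they generate.  If
$\BA(\pi)$ is the algebra of unions of blocks, Ore's correspondence gives
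\begin{equation}
\begin{aligned}
  \BA(\pi\wedge\sigma)&=\BA(\pi)\cap\BA(\sigma),\\
  \BA(\pi\vee\sigma)&=\langle\BA(\pi)\cup\BA(\sigma)\rangle_{\rm BA},
\end{aligned}
\label{eq:ore}
\end{equation}
where the brackets denote the generated Boolean algebra.

A \emph{concrete logic} on $U$ is a collection of subsets that contains
$\varnothing$ and is closed under complements and disjoint unions.  It is an
orthomodular poset under inclusion.  Let $\DL(\bpi)$ be the least concrete
logic containing all contexts $\BA(\pi_k)$.

Consider families $\bpi$ on $U$ and $\bpi'$ on $U'$, together with Boolean
isomorphisms $\varphi_k:\BA(\pi_k)\to\BA(\pi'_k)$.  In the following
conditions, $i$ and $j$ are arbitrary, $S\in\BA(\pi_i)$, and $T\in\BA(\pi_j)$.
\begin{itemize}
\item[(A)] Same abstract pasting: $S=T$ if and only if
$\varphi_iS=\varphi_jT$.
\item[(C)] Same concrete pasting: $S\subseteq T$ if and only if
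$\varphi_iS\subseteq\varphi_jT$.
\item[(L)] Same generated logic: the $\varphi_k$ extend to a
complement-preserving order isomorphism $\DL(\bpi)\to\DL(\bpi')$.
\item[(P)] Same pair statistics: there are probability measures $\mu,\mu'$,
positive at every point, such that always
$\mu(S\cap T)=\mu'(\varphi_iS\cap\varphi_jT)$.
\end{itemize}
They are related by
\begin{equation}
  \text{(P)}\Longrightarrow\text{(L)}\Longrightarrow
  \text{(C)}\Longrightarrow\text{(A)}.
  \label{eq:chain}
\end{equation}
Only the first implication needs an argument.  Under (P), the indicator
functions of corresponding blocks have the same Gram matrix in $L^2(\mu)$ and
$L^2(\mu')$.  They therefore define a linear isometry between their spans,
which preserves the constant $1$.  Consider the members of $\DL(\bpi)$ whose
indicators are sent to indicators of members of $\DL(\bpi')$.  Two sets are
disjoint exactly when their indicators are orthogonal, so this collection is
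closed under complements and disjoint unions.  It contains the contexts and
hence equals $\DL(\bpi)$.  The same holds for the inverse isometry.  We obtain
a bijection that preserves complements and preserves and reflects disjointness,
which is (L).

Let $\Gamma_{ij}$ be the bipartite graph whose vertices are the blocks of
$\pi_i$ and of $\pi_j$, with an edge for each nonempty intersection.  Condition
(C) implies that the edges of these graphs correspond.  Condition (A) holds
whenever the vertex sets of their connected components correspond, because
$S=T$ means that the blocks in $S$ and $T$ together form a union of components.

\subsection{Terms, bounds, and homomorphisms}

Terms are built from $x_1,\ldots,x_m$ by joins and meets of two or more
arguments.  We write $s\leq t$ if the inequality holds in all lattices, and
call $s$ and $t$ equivalent if $s\leq t\leq s$.  For $r\in\{1,2\}$, the set of
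\emph{$r$-bounds} of $t$ is
\begin{equation}
  \Bd_r(t)=\Bigl\{I\subseteq\{1,\ldots,m\}:\ |I|=r,\
  t\leq\bigvee_{i\in I}x_i\Bigr\}.
\end{equation}
Let $e_I(t)\in\{0,1\}$ be the value of $t$ when $x_i=0$ for $i\in I$ and
$x_i=1$ otherwise.  Then
\begin{equation}
  I\in\Bd_r(t)\quad\Longleftrightarrow\quad e_I(t)=0.
  \label{eq:boolean-test}
\end{equation}
The forward direction follows by evaluation.  The converse is an induction: a
join vanishes only if all arguments do, and a meet only if some argument does.
Consequently,
\begin{equation}
\begin{aligned}
  \Bd_r(x_k)&=\{I:k\in I\},\\
  \Bd_r(t_1\vee\cdots\vee t_n)&=\textstyle\bigcap_l\Bd_r(t_l),\\
  \Bd_r(t_1\wedge\cdots\wedge t_n)&=\textstyle\bigcup_l\Bd_r(t_l).
\end{aligned}
\label{eq:bound-rules}
\end{equation}

A \emph{homomorphism} from a family $\bpi$ to a family $\bsig$ is a map $f$ of
the underlying sets, finite or not, that sends each block of $\pi_k$ into a
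block of $\sigma_k$ for all $k$.  Induction on $t$ gives
\begin{equation}
  u\sim_{t(\bpi)}v\quad\Longrightarrow\quad f(u)\sim_{t(\bsig)}f(v),
  \label{eq:hom}
\end{equation}
since $f$ respects intersections of relations and carries chains to chains.

\subsection{The classification}
\label{sec:classification}

A term is \emph{context-local}, or $1$-local, if every join subterm has a
$1$-bound.  It is \emph{pair-local}, or $2$-local, if both of the following
hold.
\begin{enumerate}
\item Every join subterm has a $2$-bound.
\item For every meet subterm $t_1\wedge\cdots\wedge t_n$, the graph on
$\{1,\ldots,n\}$ in which $l$ and $l'$ are adjacent when
$\Bd_2(t_l)\cap\Bd_2(t_{l'})\ne\varnothing$ is connected.
\end{enumerate}
By Eq.~\eqref{eq:bound-rules}, an $r$-local term has an $r$-bound.

Call $t$ an \emph{invariant} at one of the four levels if
$|t(\bpi)|=|t(\bpi')|$ whenever the corresponding condition holds.
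Equivalently, those data determine the algebra $\BA(t(\bpi))$ up to
isomorphism.  Our main result is that, for every term $t$,
\begin{equation}
\begin{split}
  &\text{$t$ is an invariant at level (A)}\\
  &\quad\Longleftrightarrow\
  \text{its canonical form is context-local},
\end{split}
\label{eq:main-abstract}
\end{equation}
and, for each of the three levels (C), (L), and (P),
\begin{equation}
\begin{split}
  &\text{$t$ is an invariant at that level}\\
  &\quad\Longleftrightarrow\
  \text{its canonical form is pair-local}.
\end{split}
\label{eq:main-concrete}
\end{equation}

The criterion in Eq.~\eqref{eq:main-concrete} also decides whether pair
statistics determine the logical entropy
\begin{equation}
  h(t(\bpi))=1-\sum_{B\in t(\bpi)}\mu(B)^2,
  \label{eq:entropy}
\end{equation}
and likewise the Shannon entropy.  For a pair-local term we shall see that all
block probabilities are determined.  For a term not equivalent to a pair-local
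one, our counterexamples have uniform measures, and each of $t(\bpi)$ and
$t(\bpi')$ has blocks of constant size.  Their entropies therefore differ.

\subsection{Canonical forms preserve locality}
\label{sec:canonical}

Whitman's canonical form is reached by applying the following reductions and
their duals to subterms.
\begin{enumerate}
\item Merge a join that is an argument of a join into the outer join.
\item Delete an argument of a join that is $\leq$ another argument.
\item If an argument of a join $s$ is a meet, and an argument $s'$ of that meet
satisfies $s'\leq s$, replace the meet by $s'$.
\end{enumerate}
An operation symbol left with one argument is dropped.  Each step gives a
shorter equivalent term.  Equivalent irreducible terms coincide up to the order
of arguments \cite[Theorems 1.17 and 1.18]{fjn}.

Every reduction preserves $r$-locality.  Indeed, bounds depend only on the
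equivalence class of a term, so only the operation being modified must be
checked.  A modified join keeps its bounds.  For meets there is something to
check only when $r=2$.  Merging replaces a vertex of the graph by a connected
graph whose bound sets have that vertex's bound set as their union.  Deleting
an argument that lies above another removes a vertex whose bound set is
contained in that of a remaining vertex.  The third reduction replaces an
argument by a smaller one and so enlarges its bound set.  All three preserve
connectedness.

Thus the canonical form of $t$ is $r$-local exactly when $t$ is equivalent to
some $r$-local term, and we use the latter condition in the proofs.  The
relation $s\leq t$ is decidable in polynomial time \cite[Chap.~XI]{fjn}.  The
reductions and Eq.~\eqref{eq:bound-rules} then test both criteria in polynomial
time.

\section{Examples and the role of order}

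\subsection{Two contexts}

The join $x_1\vee x_2$ is pair-local but has no $1$-bound.  Abbreviating
$\{1,2\}$ by $12$, the families
\begin{equation}
  (\{12,34\},\{13,24\}),\qquad(\{12,3\},\{1,23\})
\end{equation}
satisfy (A), and their joins have four and three blocks.  Once inclusions are
retained, the blocks of the join can be read off as the edges of $\Gamma_{12}$.
An order-preserving example such as Svozil's therefore needs at least three
contexts.

\subsection{Three contexts}

Svozil's two families are the coordinate partitions of the even-parity strings
in $\{0,1\}^3$ and of the whole cube.  They satisfy (P).  The terms
\begin{equation}
\begin{gathered}
  x_1\vee x_2\vee x_3,\qquad x_1\wedge(x_2\vee x_3),\\
  (x_1\vee x_2)\wedge(x_1\vee x_3)
\end{gathered}
\end{equation}
have $4,2,4$ blocks in the first family and $8,1,2$ in the second.  The first
term has no $2$-bound, and the graphs of the other two are disconnected.  In
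contrast, $x_1\wedge(x_2\vee(x_1\wedge x_3))$ is pair-local, since both
arguments of the outer meet have the bound $\{1,2\}$.  It is in canonical form
and its join has no $1$-bound.  It is thus a coarsening of a single context
that the concrete pasting determines and the abstract pasting does not.

\section{Local terms are invariants}

\subsection{Evaluation inside one context}
\label{sec:one-context}

Assume (A), so that $\varphi_i$ and $\varphi_j$ agree on
$\BA(\pi_i)\cap\BA(\pi_j)$.  For a context-local term $t$,
\begin{equation}
  \varphi_i\,\BA(t(\bpi))=\BA(t(\bpi'))
  \qquad(\{i\}\in\Bd_1(t)).
  \label{eq:one-context}
\end{equation}
We argue by induction, using Eq.~\eqref{eq:ore}.  Variables are immediate.  If
$t$ is a join, $\{i\}$ bounds every argument, and $\varphi_i$ preserves Boolean
generation.  If $t=\bigwedge_lt_l$, choose $\{i_l\}\in\Bd_1(t_l)$.  An event
$S\in\BA(t(\bpi))$ lies in every $\BA(t_l(\bpi))$.  Hence
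$\varphi_iS=\varphi_{i_l}S\in\BA(t_l(\bpi'))$ for every $l$.  This gives one
inclusion, and the inverse maps give the other.

\subsection{Evaluation inside pairs of contexts}

Assume (C).  For a pair $I=\{i,j\}$, the correspondence between edges of
$\Gamma_{ij}$ defines an isomorphism
\begin{equation}
  \varphi_I:\BA(\pi_i\vee\pi_j)\longrightarrow\BA(\pi'_i\vee\pi'_j)
\end{equation}
extending $\varphi_i$ and $\varphi_j$.  We claim that, for pair-local $t$, all
maps $\varphi_I$ with $I\in\Bd_2(t)$ restrict to one and the same isomorphism
of $\BA(t(\bpi))$ onto $\BA(t(\bpi'))$.

For $t=x_k$ this isomorphism is $\varphi_k$.  If $t$ is a join, every bound of
$t$ bounds every argument.  By induction the maps $\varphi_I$ agree on the
generating algebras and send them onto their primed counterparts, which gives
the claim.  If $t=\bigwedge_lt_l$, let $\psi_l$ be the isomorphism for $t_l$.
For adjacent $l$ and $l'$, the maps $\psi_l$ and $\psi_{l'}$ are restrictions
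of one $\varphi_I$, so they agree on $\BA(t(\bpi))$.  By connectedness all
$\psi_l$ agree there.  Their common restriction maps into
$\bigcap_l\BA(t_l(\bpi'))$, and the same argument for the inverses shows that
it is onto.  Every bound of $t$ bounds some $t_l$, so the claim follows.

By Eq.~\eqref{eq:chain}, pair-local terms are invariants at levels (C), (L),
and (P).  Under (P) each $\varphi_I$ preserves measure, so the block
probabilities of $t(\bpi)$ are determined as well.

\section{No other terms are invariants}

\subsection{A test family for each term}

For every term $t$ there is a family $\bgam$ on a finite set $G$, with distinct
points $a,b\in G$, such that for all terms $s$,
\begin{equation}
  a\sim_{s(\bgam)}b\quad\Longleftrightarrow\quad s\leq t.
  \label{eq:test}
\end{equation}
The construction is the familiar graph of a term from the theory of Mal'cev
conditions \cite{pixley}.  Write $t$ with binary operations and build an
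edge-labeled graph with terminals $a,b$.  For $x_k$ take one edge labeled $k$.
For $t_1\vee t_2$ connect the graphs of $t_1$ and $t_2$ in parallel.  For
$t_1\wedge t_2$ connect four copies in series, in the order $t_1,t_2,t_1,t_2$.
Let $G$ be the vertex set, and let $\gamma_k$ be its partition into components
of the edges labeled $k$.  Induction and Eq.~\eqref{eq:hom} give
$a\sim_{t(\bgam)}b$, and hence the backward implication.

For the forward implication we use J\'onsson's theorem \cite{jonsson}: every
lattice embeds in a lattice of equivalence relations so that the relation
generated by two images $R,R'$ is $R\circ R'\circ R\circ R'$.  Apply it to the
order dual of the free lattice on $x_1,\ldots,x_m$, obtaining a family $\brho$
on a possibly infinite set.  If $s\nleq t$, there are points with
$u\sim_{t(\brho)}v$ and $u\not\sim_{s(\brho)}v$.  Following the construction of
the graph, and using a four-step chain at each meet, we obtain a homomorphism
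$\bgam\to\brho$ with $a\mapsto u$ and $b\mapsto v$.  Equation~\eqref{eq:hom}
gives $a\not\sim_{s(\bgam)}b$.

\subsection{Replacing hidden states by cells}
\label{sec:cells}

Fix $r\in\{1,2\}$ and a term $t$ that is not equivalent to an $r$-local term.
Let $(G,\bgam,a,b)$ be its test family.  For each $p\in G$ and each pair
$I=\{i,j\}$ with $i<j$, take a \emph{cell} of new points.  Let $U$ be the union
of the cells and $U'=U\sqcup G$.  Define $\pi'_k$ by starting from $\gamma_k$
and singletons on $U$, and making the following changes for each cell.
\begin{itemize}
\item If $r=2$, the cell is one point $y_{p,I}$.  Add it to the blocks of $p$
in $\pi'_i$ and $\pi'_j$.
\item If $r=1$, the cell is $\{y_1,y_2,y_3\}$.  Add $y_1$ to the block of $p$
in $\pi'_i$, and $y_3$ to the block of $p$ in $\pi'_j$.  Make $\{y_2,y_3\}$ a
block of $\pi'_i$ and $\{y_1,y_2\}$ a block of $\pi'_j$.
\end{itemize}
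The second rule resembles the path insertions in J\'onsson's proof.  Let $\bpi$
be the restriction of $\bpi'$ to $U$.  The inclusions of $U$ and $G$ in $U'$
are homomorphisms.  So is the map $U\to G$ that collapses every cell at $p$ to
$p$.

Suppose that a point $y$ of a cell with pair $I$ lies in a nonsingleton block
of $s(\bpi)$ or of $s(\bpi')$.  Then
\begin{equation}
  \Bd_r(s)\ne\varnothing,\qquad
  \text{and $I\in\Bd_2(s)$ if $r=2$}.
  \label{eq:cell-bound}
\end{equation}
By Eq.~\eqref{eq:hom} it suffices to treat $\bpi'$.  Collapse everything
outside the cell to one point $*$.  This is a homomorphism to the family
$\bsig$ described below, and it sends no other point to $y$.  Hence
$s(\bsig)\ne1$.  For $r=2$ we take $\sigma_i=\sigma_j=0$ and $\sigma_k=1$
otherwise, so Eq.~\eqref{eq:boolean-test} gives $I\in\Bd_2(s)$.  For $r=1$ we
take
\begin{equation}
\begin{aligned}
  \sigma_i&=\{\{*,y_1\},\{y_2,y_3\}\},\\
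  \sigma_j&=\{\{*,y_3\},\{y_1,y_2\}\},
\end{aligned}
\end{equation}
and $\sigma_k=1$ otherwise.  These partitions lie in the four-element lattice
$\{0,\sigma_i,\sigma_j,1\}$, so $s(\bsig)$ is below $\sigma_i$ or $\sigma_j$.
The two homomorphisms of this lattice onto $\{0,1\}$ then give $e_{\{i\}}(s)=0$
or $e_{\{j\}}(s)=0$.  This proves Eq.~\eqref{eq:cell-bound}.

The central property of the cells is interpolation.  For distinct $y,y'\in U$
and any term $w$,
\begin{equation}
\begin{split}
  y\sim_{w(\bpi)}y'\ \Longrightarrow\ {}&y\sim_{s(\bpi)}y'\\
  &\text{for some $r$-local $s\geq w$}.
\end{split}
\label{eq:interpolation}
\end{equation}
We use induction on $w$.  A variable is itself local.  If $w=\bigvee_lw_l$,
choose $s_l$ for each $w_l$ and put $s=\bigvee_ls_l$.  Then
$y\sim_{s(\bpi)}y'$, so $s$ has an $r$-bound by Eq.~\eqref{eq:cell-bound} and
is $r$-local.  If $w$ is a meet, there is a chain
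$y=u_0,u_1,\ldots,u_n=y'$ of distinct points in which consecutive points are
related by some argument of $w$.  Induction provides $r$-local terms
$s_l\geq w$ relating $u_{l-1}$ to $u_l$.  Put $s=\bigwedge_ls_l$, or $s=s_1$ if
$n=1$.  For $r=1$ this term is local.  For $r=2$,
Eq.~\eqref{eq:cell-bound} shows that the pair of the cell of $u_l$ bounds both
$s_l$ and $s_{l+1}$.  The graph of the meet is therefore connected, and $s$ is
again local.

It follows that
\begin{equation}
  y\not\sim_{t(\bpi)}y'
  \label{eq:separation}
\end{equation}
whenever $y$ lies in a cell at $a$ and $y'$ in a cell at $b$.  Otherwise
Eq.~\eqref{eq:interpolation} would give an $r$-local $s\geq t$ relating them.
Collapsing the cells would yield $a\sim_{s(\bgam)}b$, and hence $s\leq t$ by
Eq.~\eqref{eq:test}.  Then $t$ would be equivalent to $s$, contrary to
assumption.

\subsection{The abstract pasting}
\label{sec:abstract-witness}

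Take $r=1$.  Every block of $\pi'_k$ meets $U$, so restriction to $U$ defines
isomorphisms between the contexts.  An edge of $\Gamma_{ij}$ that is present
for $\bpi'$ but absent for $\bpi$ comes from some $p\in G$.  The three points
of the cell $(p,\{i,j\})$ give a path between the ends of that edge.  The
components therefore correspond, and (A) holds.

If $\Bd_1(t)=\varnothing$, every point of $U$ is a singleton block of both
$t(\bpi)$ and $t(\bpi')$ by Eq.~\eqref{eq:cell-bound}.  The points of $G$ form
at least one more block, so $|t(\bpi')|>|t(\bpi)|$.

If $\{i\}\in\Bd_1(t)$, each $p\in G$ shares its $\pi'_i$-block, and hence its
$t(\bpi')$-block, with a point $\hat p$ in one of its cells.  Inclusion thus
maps the blocks of $t(\bpi)$ onto those of $t(\bpi')$.  Equation~\eqref{eq:test}
gives $\hat a\sim_{t(\bpi')}\hat b$, whereas Eq.~\eqref{eq:separation} gives
$\hat a\not\sim_{t(\bpi)}\hat b$.  Hence $|t(\bpi')|<|t(\bpi)|$.  This
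completes the proof of Eq.~\eqref{eq:main-abstract}.

\subsection{Parity constructions and pair statistics}
\label{sec:parity}

Now take $r=2$.  By Eq.~\eqref{eq:chain}, it is enough to find a counterexample
satisfying (P).  We combine the parity idea of the three-bit example with coset
partitions, a standard device for entropies \cite{chan-yeung}.

Subgroups $K_1,\ldots,K_m$ of a group $F$ define a family of partitions into
left cosets.  The value of $t$ is the partition into left cosets of the
subgroup $t[K]$ obtained by reading $\vee$ as intersection and $\wedge$ as
generation.  Let $\chi:F\to\mathbb Z_2$ be a homomorphism that is nontrivial on
every $K_i\cap K_j$.  Call $u$ odd if $\chi(u)=1$, and put
\begin{equation}
  E=\ker\chi,\qquad H_k=K_k\cap E.
\end{equation}
Left translation identifies the restriction of the family to the odd elements
with the coset family of the $H_k$ in $E$.  In the restricted family,
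therefore,
\begin{equation}
  u\sim_t v\quad\Longleftrightarrow\quad u^{-1}v\in t[H].
  \label{eq:odd-cosets}
\end{equation}
If $F$ is finite, exactly half of each coset of $K_i\cap K_j$ is odd.  The
family on $F$ and its restriction to the odd half then satisfy (P) with uniform
measures.  In each of them the value of $t$ has blocks of constant size.

If $\Bd_2(t)=\varnothing$, let $F$ be the $\mathbb Z_2$-vector space with a
basis indexed by the pairs.  Let $K_k$ be spanned by the pairs containing $k$,
and let $\chi$ be the sum of the coordinates.  By Eq.~\eqref{eq:bound-rules},
$t[K]$ is spanned by $\Bd_2(t)$ and is thus trivial.  So is its subgroup
$t[H]$.  The two values of $t$ have $|F|$ and $|F|/2$ blocks, as required.

In the remaining case fix $J\in\Bd_2(t)$.  Let $F$ be the free group on letters
$z_p$ for $p\in G$ and $g_I$ for pairs $I$.  Put $\chi(z_p)=0$, $\chi(g_I)=1$,
and
\begin{equation}
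  K_k=\bigl\langle\, g_I\ (k\in I),\ \
  z_p^{-1}z_q\ (p\sim_{\gamma_k}q)\,\bigr\rangle.
  \label{eq:free-subgroups}
\end{equation}
For the odd elements $u=z_ag_J$ and $v=z_bg_J$ we claim that
\begin{equation}
  u^{-1}v\notin t[H].
  \label{eq:free-separation}
\end{equation}
To prove this, we construct a homomorphism from the family on the odd elements
to the cell family $\bpi$.

Let $Y$ be the set of reduced words whose first letter is some $z_p$ with
exponent $+1$.  For $w\in Y$ write $p(w)$ for this index.  If $w$ contains a
$g$-letter, let $I(w)$ be the index of its first $g$-letter.  A \emph{$k$-step}
is right multiplication by a generator in Eq.~\eqref{eq:free-subgroups} or by
its inverse.  Free reduction gives three facts.
\begin{enumerate}
\item A $k$-step preserves $Y$.  It changes $p(w)$ only when it leads from
$z_p$ to $z_q$ with $p\sim_{\gamma_k}q$.
\item A $k$-step between two words of $Y$ that both contain a $g$-letter
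changes neither $p(w)$ nor $I(w)$.
\item If a $k$-step connects a word without $g$-letters to a word $w$ with one,
then $k\in I(w)$.
\end{enumerate}
For odd $w\in Y$ set $f(w)=y_{p(w),I(w)}$.  Send all other odd words to one
fixed point of $U$.  Since $Y$ is a union of $K_k$-cosets, we need only
consider odd $w,w'\in Y$ joined by a sequence of $k$-steps.  If every word
along the way contains a $g$-letter, then $f(w)=f(w')$.  Otherwise the second
and third facts give $k\in I(w)\cap I(w')$, and the first gives
$p(w)\sim_{\gamma_k}p(w')$.  In both cases $f(w)\sim_{\pi_k}f(w')$, so $f$ is a
homomorphism.  As $f(u)=y_{a,J}$ and $f(v)=y_{b,J}$,
Eq.~\eqref{eq:free-separation} follows from Eqs.~\eqref{eq:hom},
\eqref{eq:separation}, and \eqref{eq:odd-cosets}.

\subsection{Passage to a finite hidden-state set}

In this subsection $M,M'$, and $N$ denote normal subgroups of finite index in
the free group $F$.  We use two facts about finitely generated subgroups
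$X,Z\leq F$.  Their intersection is finitely generated \cite{howson}.  Their
product is separable: if $w\notin ZX$, then $w\notin ZXM$ for some $M$
\cite{gitik-rips}.

For every $M$ there is an $M'$ with
\begin{equation}
  XM'\cap ZM'\subseteq(X\cap Z)M.
  \label{eq:wz}
\end{equation}
This property is due to Wilson and Zalesskii \cite{wilson-zalesskii}, and its
derivation from separability to Minasyan \cite{minasyan}.  We include the short
argument.  The subgroup $X_0=X\cap\bigl((X\cap Z)M\bigr)$ has finite index in
$X$, with left coset representatives $c_l$.  If $c_l\notin X_0$, then
$c_l\notin ZX_0$, because $X\cap Z\subseteq X_0$.  Choose $M'\subseteq M$ so
that none of these representatives lies in $ZX_0M'$.  An element of
$XM'\cap ZM'$ lies in some $c_lX_0M'$, and then $c_l\in ZX_0M'$.  Hence
$c_l\in X_0$, which proves Eq.~\eqref{eq:wz}.

The $H_k$ have index two in the $K_k$ and so are finitely generated.  By
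Howson's theorem, so is $s[H]$ for every term $s$.  For every $s$ and $M$, some
$N$ satisfies
\begin{equation}
  s[H_1N,\ldots,H_mN]\subseteq s[H]\,M,
  \label{eq:approximation}
\end{equation}
and then so does every smaller $N$.  For a variable take $N=M$.  For
$s_1\wedge s_2$ take an $N$ that works for both arguments, since $s_1[H]M$ and
$s_2[H]M$ generate $s[H]M$.  For $s_1\vee s_2$ apply Eq.~\eqref{eq:wz} to
$X=s_1[H]$ and $Z=s_2[H]$, and then use the induction hypothesis with $M'$.

By Eq.~\eqref{eq:free-separation} and separability, $u^{-1}v\notin t[H]M$ for
some $M$.  Choose $N\subseteq E$ satisfying Eq.~\eqref{eq:approximation} for
$t$.  Consider the coset family of the subgroups $K_kN/N$ in the finite group
$F/N$, and its restriction to the odd half.  They satisfy (P), because
$\chi$ descends to $F/N$ and $g_{\{i,j\}}\in K_i\cap K_j$.

Since $K_kN\cap E=H_kN$, Eq.~\eqref{eq:odd-cosets} shows that $t$ separates
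$uN$ from $vN$ in the restricted family.  In the full family, $J\in\Bd_2(t)$
implies $g_J\in t[K]$.  Every block of $t$ therefore meets the odd half, and
\begin{equation}
  uN\sim_t z_aN\sim_t z_bN\sim_t vN.
\end{equation}
The middle relation comes from Eq.~\eqref{eq:test} and the homomorphism
$p\mapsto z_pN$.  Inclusion thus induces a surjection between the two sets of
blocks that is not injective.  This completes the proof of
Eq.~\eqref{eq:main-concrete} and of the assertion about entropies.

A noninvariant term is not even determined up to a constant factor.  Meets and
joins of product partitions are computed coordinatewise.  Cartesian powers of
the counterexamples therefore preserve (A) or (P), respectively, and raise the
ratio of block numbers to an arbitrary power.

\section{The range of the Boolean closure}

\subsection{Closures and two-valued states}

A two-valued state on a concrete logic $L$ is a map $L\to\{0,1\}$ that is
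additive on disjoint unions and has value $1$ on $U$.  Let $\nu(L)$ be their
number.  Each point of $U$ defines a state, and the distinct point states
correspond to the atoms of the Boolean closure of $L$.  Any set of two-valued
states containing all point states is order determining.  It therefore carries
another representation of $L$ as a concrete logic \cite{gudder}.  If the given
closure has $d$ atoms, every number from $d$ to $\nu(L)$ consequently occurs in
some representation, and no larger number does.

Points in the same atom of the closure may be identified, so it suffices to
consider logics on $d$ points.  We prove that every concrete logic on $d\geq4$
points satisfies
\begin{equation}
  \nu(L)\leq2^{n_d},\qquad
  n_d=\binom{d-1}{\lfloor d/2\rfloor-1}.
  \label{eq:main-range}
\end{equation}
Equality holds exactly when $L$ is the Chinese lantern $MO_{n_d}$, the
horizontal sum of $n_d$ four-element Boolean algebras.  In particular, for
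families satisfying (L), the number of blocks of one total join bounds that of
the other by Eq.~\eqref{eq:main-range}.

Put $k=\lfloor d/2\rfloor$.  To see that equality occurs, take the $k$-element
sets containing a fixed point, their complements, $\varnothing$, and $U$.  Two
nonempty members are disjoint only if they are complementary.  This is a copy
of $MO_{n_d}$, and it has $2^{n_d}$ states.  The same family is extremal for
qualitatively independent sets \cite{katona-1973,kleitman-spencer}.

\subsection{Removal of singleton events}

Suppose $\{u\}\in L$.  The members of $L$ avoiding $u$ form a concrete logic
$L_0$ on $U\setminus\{u\}$, and $S\setminus\{u\}\in L_0$ for all $S\in L$.  A
state with value $1$ on $\{u\}$ is the point state of $u$.  Every other state
is determined by its restriction to $L_0$.  Thus
\begin{equation}
  \nu(L)\leq1+\nu(L_0).
\end{equation}
A nontrivial logic on at most three points contains a singleton, so it has at
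most three states.  Also $n_4=3$, and $n_d>n_{d-1}$ for $d\geq5$ by Pascal's
rule.  Induction on $d$ therefore gives Eq.~\eqref{eq:main-range} with strict
inequality when $L$ contains a singleton.  From now on $L$ has no singleton and
is not $\{\varnothing,U\}$.

\subsection{A weighted antichain inequality}

The atoms of $L$, its minimal nonempty members, form an antichain.  Every
member of $L$ is a disjoint union of atoms.  Call an atom \emph{paired} if its
complement is also an atom.  Put $\theta(A)=d/(2k)$ for a paired atom $A$ and
$\theta(A)=1$ otherwise, and define
\begin{equation}
  c(A)=\theta(A)\,n_d\Big/\binom{d}{|A|}.
\end{equation}
These weights satisfy
\begin{equation}
  \sum_Ac(A)\leq n_d.
  \label{eq:weights}
\end{equation}
The proof uses Katona's circle method \cite{katona-1972}; inequalities of this
kind for complementary pairs go back to Bollob\'as \cite{bollobas}.  In a
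uniformly random cyclic order of $U$, an atom $A$ is an arc with probability
$d/\binom d{|A|}$.  It therefore suffices to show that, in every cyclic order,
the sum of $\theta$ over the atoms that are arcs is at most $d$.

At most one such arc starts at each position.  This settles the case of even
$d$ and the case in which no paired atom is an arc.  Otherwise $d=2k+1$, and
two complementary atoms are arcs of different lengths.  If an atom started at
every position, the antichain property would make the lengths nondecreasing
around the circle, and hence equal.  So there are at most $2k$ arcs, each with
$\theta\leq d/(2k)$.  This proves Eq.~\eqref{eq:weights}.

Since $n_d=\binom{d-1}{k-1}$ and $\binom dk$ is the largest binomial
coefficient, we also have
\begin{equation}
  c(A)\geq
  \begin{cases}
    k/d&\text{for every atom},\\
    1/2&\text{if $A$ is paired},\\
    (d-k+1)/d>1/2&\text{if $|A|\leq k-1$}.
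  \end{cases}
  \label{eq:weight-lower}
\end{equation}

\subsection{Counting states}

List the partitions of $U$ into atoms.  An atom is \emph{new} in the first
listed partition containing it, and every atom is new exactly once.  A state is
determined by its values on atoms and selects one atom from each partition.  If
a partition has $q$ new atoms, the values on earlier atoms can thus be
continued in at most $\max(q,1)$ ways.  Let $W$ be the total weight of these
new atoms.  We show that
\begin{equation}
  \max(q,1)\leq2^W,
  \label{eq:local-count}
\end{equation}
with strict inequality if $q\geq1$ and the partition has at least three atoms.

The atoms of a two-atom partition are paired and occur in no other partition.
In that case $q=2$ and $W\geq1$.

Consider a partition with at least three atoms.  At most one of them has size
$k$ or more, since two would leave at most one point.  The cases $q=0$ and
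$q=1$ are immediate.  For $q\geq2$, Eq.~\eqref{eq:weight-lower} shows that the
two largest new atoms together weigh at least $1+1/d$ and that each further one
weighs more than $1/2$.  Hence $W>q/2$, and $q/2\geq\log_2q$ unless $q=3$.

For $q=3$, the smallest new atom has a size $j$ with $2\leq j\leq d/3$ and
$j+1\leq k$.  Therefore
\begin{equation}
  \binom dk\geq\binom d{j+1}=\frac{d-j}{j+1}\binom dj
  \geq\frac43\binom dj,
\end{equation}
so its weight is at least $4k/(3d)$.  Since $2k\geq d-1$,
\begin{equation}
  W\geq1+\frac1d+\frac{4k}{3d}>\frac53>\log_23.
\end{equation}
This proves Eq.~\eqref{eq:local-count}.

Multiplying over all listed partitions and applying Eq.~\eqref{eq:weights}
gives Eq.~\eqref{eq:main-range}.  An unpaired atom is new in a partition with
at least three atoms and makes the inequality strict.  Equality thus forces all
atoms to be paired.  Then $L=MO_n$ for some $n$, and $\nu(L)=2^n$ gives
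$n=n_d$.

\section{Direct-sum decompositions}

Let $V$ be a finite-dimensional vector space over any field.  For a direct-sum
decomposition (DSD) $\alpha$ of $V$ \cite{ellerman-2018}, let
$\mathcal C_\alpha$ be the Boolean algebra of sums of its component
projections, each taken along the other components.  A DSD $\beta$ refines
$\alpha$ exactly when every component of $\alpha$ is a sum of components of
$\beta$, that is, when $\mathcal C_\alpha\subseteq\mathcal C_\beta$.  Every
Boolean subalgebra of $\mathcal C_\beta$ arises from such a coarsening.  It
follows that
\begin{equation}
  \mathcal C_{\alpha\wedge\beta}=\mathcal C_\alpha\cap\mathcal C_\beta,
\end{equation}
an identity given for orthogonal DSDs in Ref.~\cite{svozil-2026}.  It also
follows that coarsenings of one DSD have a join, whose algebra is generated by
theirs.  Condition (A) makes sense with $\mathcal C_{\alpha_k}$ in place of
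$\BA(\pi_k)$; it says that the pastings along common projections agree.

The classification in Eq.~\eqref{eq:main-abstract} carries over.  In a
context-local term every join is taken among coarsenings of one $\alpha_i$.
The term is therefore defined on every family of DSDs, however incompatible,
and the proof in Sec.~\ref{sec:one-context} shows that the pasting determines
its number of components.  If $t$ is not equivalent to a context-local term,
take the two families of Sec.~\ref{sec:abstract-witness} and replace each block
by the span of the corresponding coordinate vectors.  This preserves meets,
joins, and equality of events.  We obtain two families of mutually compatible
DSDs, orthogonal over $\mathbb R$ or $\mathbb C$, that satisfy (A) and give $t$
different numbers of components.

\section{Scope and open questions}

Svozil asked whether logical entropies have an operational meaning in a pasted
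model \cite{svozil-2026}.  Equation~\eqref{eq:main-concrete} answers one
precise version of that question.  The entropy of a lattice term is fixed by
the joint distributions of pairs of contexts exactly when its canonical form is
pair-local.

The classification concerns invariance over all finite families.  A particular
pasting, or a restricted class of pastings, may determine more.  We have not
classified terms containing Ellerman's implication, nor the invariants of
projection pastings equipped with the inherited operator order.  The latter
problem differs from its set counterpart already for $x_1\vee x_2$: the Firefly
logic has both a compatible and an incompatible realization
\cite{svozil-2026}, so even the existence of that join is undetermined.

\section{Conclusion}

The contrast between an invariant meet and a representation-dependent triple
join is one instance of a complete criterion.  The abstract pasting determines
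precisely the lattice terms whose joins can be taken inside single contexts.
The inherited order adds precisely those that can be computed inside pairs of
contexts.  Orthomodular closure and pairwise probabilities add none.  For
orthomodular partition logics, the number of atoms of the Boolean closure can
grow from $d\geq4$ to $2^{n_d}$ and no further.  The passage from four atoms to
eight is the first extremal case.

\end{document}
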